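\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Qthree}{\mathbf{Q}^3}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\tmat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
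\newtheorem*{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Bryant Surfaces of Positive Genus with Smooth Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Bryant surface with smooth ends has Willmore energy $4\pi N$ for a positive integer $N$. Bohle and Peters showed that spheres realize all $N$ except $2$, $3$, $5$, and $7$. We prove that tori realize exactly the integers $N\geq4$. Every compact Riemann surface of genus $g\geq1$ realizes every $N\geq80g$, so that no conformal type has more than finitely many gaps. An even $N\geq4$ is realized with two ends in every genus $g$ for which $g+1$ divides neither $N-1$ nor $N-2$. In particular, the energy $16\pi$ occurs in every genus $g\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

A Bryant surface is a surface of constant mean curvature $1$ in hyperbolic space. By \cite{Br87} it is the projection of a holomorphic null curve in $\SL(2,\C)$. Bohle and Peters \cite{BP} call an end of such a surface smooth if it closes up to a conformally immersed disc when a point of the ideal boundary is added. They prove that a compact Bryant surface with smooth ends has Willmore energy $4\pi N$, where $N$ is the number of poles of the null curve counted with multiplicity. They also determine the values of $N$ in genus zero: all positive integers occur except $2$, $3$, $5$, and $7$. This list comes from Bryant's work on unbranched rational null curves in the quadric $\Qthree$ \cite{Br88,Br19}.

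In positive genus the null curve has monodromy, which has to be unitary. Solutions of this period problem were obtained by Rossman, Umehara, and Yamada \cite{RUY97} by deforming symmetric minimal surfaces, and by Pirola \cite{Pi07} in terms of flat unitary bundles. Surfaces with two embedded ends were found by Rossman and Sato \cite{RS} in genus one and by Fujimori and Rossman \cite{FR} up to genus twenty, in both cases with a numerical step. Smoothness imposes an additional integrality condition at each end. We know of no earlier determination of the possible energies in a positive genus, even up to finitely many exceptions.

We solve the problem for tori: the Willmore energies of Bryant tori with smooth ends are precisely the numbers $4\pi N$ with $N\geq4$ (Theorem~\ref{T:tori}). Thus the gaps at $5$ and $7$ disappear in genus one. The construction uses the spinor description of planar minimal ends due to Kusner and Schmitt \cite{KS}, with one of the two spinors twisted by a character. The characters that admit a twisted spinor form the spectral curve of an elliptic soliton, which was introduced by Krichever \cite{Kr} and related to planar ends by Bohle and Taimanov \cite{BT}. What we have to show is that this curve passes through unitary characters for which the surface is immersed. The exclusion of $N=3$ rests on a theorem of Lin and Wang \cite{LW} about the Green function of a torus.

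In arbitrary genus we show that the number of gaps is finite, even if the conformal type is prescribed: every compact Riemann surface of genus $g\geq1$ carries a Bryant surface with exactly $N$ ends, all of them smooth and horospherical, for every $N\geq80g$ (Theorem~\ref{T:all}). The same null curves yield Euclidean minimal surfaces with $N$ planar ends, and hence Willmore surfaces, of every conformal type. The main step is that a null curve with sufficiently high branching has unobstructed deformations.

The last section shows that the energy does not bound the genus. For even $N\geq4$ there is a surface of genus $g$ with two smooth ends and energy $4\pi N$ whenever $g+1$ divides neither $N-1$ nor $N-2$ (Theorem~\ref{T:two}). Here we take the Weierstrass data of \cite{FR} and solve their period problem without numerics.

In the appendix we note that $N=2$ is impossible in every genus. So $12\pi$ is the only multiple of $4\pi$ of which we do not know whether it is the energy of some compact Bryant surface with smooth ends. For each fixed $g\geq2$ our results leave finitely many values of $N$ undecided.

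\section{The Bryant Representation and Spinor Pairs}

We begin with the results of \cite{BP} that are used below. Let $M$ be a compact Riemann surface of genus $g$. The compact Bryant surfaces with smooth ends and underlying surface $M$ are represented by the meromorphic maps $F\colon\tilde M\to\SL(2,\C)$ with the following properties: $F$ has $\SU(2)$--monodromy acting from the right, $F$ is a null immersion away from its poles, and $\omega=dF\,F^{-1}$ has a pole of order $2$ at every pole of $F$ \cite[Theorem~1, Corollary~5]{BP}. The poles are the ends, and the simple poles are called horospherical ends. The Willmore energy is $4\pi N$, where $N$ is the total pole order of $F$ on $M$ \cite[Theorem~10]{BP}.

We identify $F=\frac1e\tmat{a&b\\c&d}$ with the null curve $\Phi=[a,b,c,d,e]$ in
\[
\Qthree=\{ad-bc=e^2\}\subset\CP^4 .
\]
A transversal intersection of $\Phi$ with $\{e=0\}$ is a smooth horospherical end \cite[Lemma~4, Proposition~6]{BP}. The group $\SO(5,\C)$ acts transitively on $\Qthree$ and preserves null curves.

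The form $\omega$ is defined on $M$, nilpotent, and nowhere zero. Its image, which is also its kernel, is the hyperbolic Gauss map $G\colon M\to\CP^1$. If there are $k$ ends, then $\omega$ is a section of $K\otimes G^*\mathcal O(-2)$ with $k$ double poles and no zeros. Hence
\begin{equation}\label{eq:degG}
\deg G=k+g-1 .
\end{equation}

\begin{Lem}\label{L:residue}
At a smooth end $p$ at which $F$ has a pole of order $n$, the residue of $\omega$ has the eigenvalues $\pm n(n-1)$. If $n=1$, then $G$ has multiplicity at least $2$ at $p$, the residue annihilates the line $G(p)$, and the residue vanishes if and only if the multiplicity is at least $3$.
\end{Lem}

\begin{proof}
By \cite[Lemmas~3 and 4]{BP} and their proofs we may assume $F=z^{-n}\tmat{a&b\\c&d}$ with $\ord a\geq2n$, $\ord b=1$, and $d(0)\neq0$. We choose the coordinate so that $d=1$. Nullity then reads $b'c'=-n^2z^{2n-2}$. The entry $\omega_{12}=z^{-2n}(ab'-a'b)dz$ is holomorphic, and
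\[
\omega_{21}=-\frac{n^2\,dz}{z^2b'},\qquad
\omega_{22}=\Big(\frac{n^2b}{z^2b'}-\frac nz\Big)dz,\qquad
G=-\frac{\omega_{22}}{\omega_{21}}=b-\frac{zb'}n .
\]
So the residue is lower triangular with $\Res\omega_{22}=n(n-1)$. For $n=1$ we have $\Res\omega_{21}=b''(0)/b'(0)^2$ and $G=-\frac12b''(0)z^2+O(z^3)$.
\end{proof}

Most of our null curves are constructed in the affine chart $\{c\neq0\}$ of $\Qthree$, in which the null condition is that of $\C^3$. Let $S$ be a spin bundle on $M$, i.e., $S^2=K$, and let $L$ be a flat line bundle with unitary holonomy $\chi$.

\begin{Def}
A \emph{spinor pair} is a pair $\sigma=(\varphi,\psi)$ of non--zero meromorphic sections of $S$ and $S\otimes L$ with at most simple poles such that
\[
\varphi^2=dX_{11},\qquad \varphi\psi=dX_{12},\qquad \psi^2=dX_{22}
\]
for meromorphic sections $X_{11}$, $X_{12}$, $X_{22}$ of $L^0$, $L$, $L^2$. A \emph{pole} of $\sigma$ is a pole of $\varphi$ or $\psi$. A \emph{base point} of order $\ell\geq1$ is a point at which $\min(\ord\varphi,\ord\psi)=\ell$.
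\end{Def}

With $\Delta=X_{11}X_{22}-X_{12}^2$, a spinor pair defines the null curve
\begin{equation}\label{eq:Phi}
\Phi=[X_{11},\Delta,1,X_{22},X_{12}],\qquad
F=\frac1{X_{12}}\mat{X_{11}&\Delta\\1&X_{22}} .
\end{equation}

\begin{Pro}\label{P:pair}
Let $\sigma$ be a spinor pair with $N$ poles and no base points. Then $\Phi$ is a null immersion, of degree $N$ if $L$ is trivial. If $X_{12}$ does not vanish at any zero of $\varphi$, then $F$ represents a compact Bryant surface with smooth ends and Willmore energy $4\pi N$.
\end{Pro}

\begin{proof}
Away from the poles the symmetric matrix $X=(X_{ij})$ has non--zero derivative. At a pole of $\sigma$ it has a simple pole with residue of rank one, so that $\Delta$ has at most a simple pole. After clearing denominators the third coordinate of $\Phi$ has a simple zero there. Thus $\Phi$ is immersed, and each of its coordinates has $N$ zeros on $M$. In particular $F$ has total pole order $N$. Its monodromy is $\diag(\chi^{-1},\chi)\in\SU(2)$.

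Differentiation of \eqref{eq:Phi} gives
\[
\omega_{12}=u^2,\quad \omega_{21}=-v^2,\quad \omega_{11}^2=u^2v^2,\qquad\text{where }
v=\frac{\psi}{X_{12}},\quad u=X_{11}v-\varphi .
\]
We claim that $u$ and $v$ have at most simple poles. At a zero of $\varphi$ this holds because $X_{11}$ and $1/X_{12}$ are holomorphic. Elsewhere we use $v=\varphi^{-1}d\log X_{12}$. If $\varphi$ is finite, then $v$ has at most a simple pole and $X_{11}$ is holomorphic. If $\varphi$ has a pole, then $v$ is holomorphic and $X_{11}$ has a simple pole. This proves the claim, and so all poles of $\omega$ have order exactly $2$. Finally, every pole of $F$ is a pole of $\omega$, because $dF=\omega F$.
\end{proof}

As in \cite{KS}, the products of spinors with simple poles have no residues if the Laurent expansions of the spinors at the poles have no constant terms. This condition does not depend on the coordinate.

\section{Bryant Tori with Smooth Ends}

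In this section we determine the Willmore energies in genus one.

\begin{The}\label{T:tori}
A Bryant torus with smooth ends and Willmore energy $4\pi N$ exists if and only if $N\geq4$.
\end{The}

We first describe the data of the construction. Let $\Lambda=\Z+\tau\Z$ and trivialize $S$ by $\sqrt{dz}$. For a set $D=\{p_1,\dots,p_N\}\subset\C/\Lambda$ and a character $\chi\colon\Lambda\to\C^*$, denote by $\KK_\chi$ the space of meromorphic functions on $\C$ that satisfy $\psi(z+\lambda)=\chi(\lambda)\psi(z)$, are holomorphic away from $D$, and are of the form $\mathrm{const}/(z-p_j)+O(z-p_j)$ at every $p_j$. We write
\[
\chi(1)=-e^{2\pi is},\qquad \chi(\tau)=e^{-2\pi ir},\qquad \alpha=r+(s+\tfrac12)\tau,
\]
so that $\chi$ is unitary if and only if $(r,s)\in\R^2$. For $\alpha\notin\Lambda$, the only function with multiplier $\chi$, principal part $1/z$ at zero, and no poles off $\Lambda$ is
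\begin{equation}\label{eq:kernel}
\Psi(z)=e^{2\pi i(s+1/2)z}\,\frac{\theta_1'(0)\,\theta_1(z+\alpha)}{\theta_1(z)\,\theta_1(\alpha)},
\end{equation}
where $\theta_1$ is the odd theta function of $\Lambda$. Let $A$ be the $N\times N$ matrix with off--diagonal entries $\Psi(p_j-p_l)$ whose diagonal entries equal the constant term of $\Psi$ at zero, cf.\ \cite{Kr,BT}. Then $(x_l)\mapsto\sum x_l\Psi(z-p_l)$ identifies $\ker A$ with $\KK_\chi$. We set
\[
\delta(r,s,\tau)=\det A .
\]

Now let $N=4k+j$, where $k\geq1$ and $j\in\{1,2,3\}$, or $k=1$ and $j=0$. Using the Jacobi theta functions of the lattice $\Z+\frac\tau k\Z$, with nome $q=e^{\pi i\tau/k}$, we define
\begin{equation}\label{eq:phi}
\varphi(z)=\frac{\theta_2(0)\theta_2(2z)+i\,\theta_3(0)\theta_3(2z)+\theta_4(0)\theta_4(2z)}{\theta_1(2z)} .
\end{equation}
Spinors of this kind underlie the minimal tori with four planar ends in \cite{KS}. The function $\varphi$ is $\Lambda$--periodic, and its poles lie in the set $D_0=(\frac12\Z+\frac\tau{2k}\Z)/\Lambda$ of $4k$ points. By Jacobi's formulas it is a constant multiple of $\sum_\nu x_\nu f_\nu(2z)$, where
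\[
f_\nu=\sqrt{\wp-e_\nu},\qquad (x_1^2,x_2^2,x_3^2)=(e_2-e_3,\;e_3-e_1,\;e_1-e_2).
\]
We have $\sum x_\nu^2f_\nu^2=0$, and $f_2f_3=-f_1'$ together with its cyclic permutations. Hence $\varphi^2$ has a $\Lambda$--periodic primitive. Moreover, $\varphi$ is odd about each point of $D_0$.

If we substitute $z=\frac\tau{4k}+c$ and $w=e^{-2\pi ic}$, the numerator of \eqref{eq:phi} becomes a holomorphic function of $(q,w)$ whose value at $q=0$ is $2w+i(1+w^2)+(1-w^2)$. This polynomial has two distinct non--zero roots. So for large $\Im\tau$ the function $\varphi$ has zeros $y_\nu=\frac\tau{4k}+c^{(\nu)}(q)$, $\nu=1,2$, with $c^{(\nu)}$ holomorphic at $0$ and $c^{(1)}(0)-c^{(2)}(0)\notin\Z$. Being odd, it also vanishes at $y_3=\tau-y_1$. We let $D$ be the union of $D_0$ with
\[
\emptyset,\qquad\{y_1\},\qquad\{y_1,y_3\},\qquad\{y_1,y_2,y_3\}\qquad\text{for } j=0,1,2,3 .
\]
Then $D$ has $N$ points and $\varphi\in\KK_1$. These data depend holomorphically on $\tau$, which ranges over the upper half plane if $j=0$ and over a half plane $\Im\tau>T_0$ otherwise.

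If $\psi\in\KK_\chi$, then $\varphi\psi$ and $\psi^2$ have no residues. The cohomology of $\Lambda$ with coefficients in a non--trivial character vanishes. Thus for $\chi\neq1$ the product $\varphi\psi$ has a unique primitive $X_\psi$ with multiplier $\chi$, and for $\chi^2\neq1$ the square $\psi^2$ has a primitive with multiplier $\chi^2$. We call $\chi\neq1$ \emph{exceptional} for $\tau$ if there are a non--zero $\psi\in\KK_\chi$ and a zero $y$ of $\varphi$ such that $\psi(y)=0$ or $X_\psi(y)=0$.

\begin{proof}[Proof of Theorem~\ref{T:tori}]
The inequality $N\geq4$ is Lemma~\ref{L:lower} below. An unbranched $k$--fold covering multiplies the energy by $k$, so it suffices to prove existence for the values of $N$ considered above.

By Lemma~\ref{L:zero} below there are real $r_0$ and $s_0$ with $|s_0|<\frac12$ such that $\delta(r_0,s_0,\cdot)$ has an isolated zero $\tau_0$. By Hurwitz's theorem there are small neighborhoods $U\subset\C^2$ of $(r_0,s_0)$ and $V$ of $\tau_0$ such that $\delta(r,s,\cdot)$ has a zero in $V$ for every $(r,s)\in U$. We may assume that $\alpha\notin\Lambda$ and $\chi(1)\neq1$ on $U\times V$, and that $\chi$ determines $(r,s)\in U$.

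Let $Z\subset U\times V$ be the set on which $\chi$ is exceptional for $\tau$. By Lemma~\ref{L:wronski} below, $Z$ has only finitely many points over each $\tau$. Away from a discrete set of values of $\tau$, the zeros $y$ of $\varphi$ are locally holomorphic functions of $\tau$ that either stay in $D$ or avoid it. Then $\psi(y)$, to be replaced by the residue if $y\in D$, and
\[
X_\psi(y)=\frac1{\chi(1)-1}\int_y^{y+1}\varphi\psi\,dz
\]
are linear forms in $(x_l)$ with holomorphic coefficients. So $Z$ is locally a finite union of sets on which $A$, with one row appended, has rank less than $N$. These sets are analytic, and their dimension is at most one because their fibers are finite. Altogether, the projection of $Z$ to $U$ is covered by countably many points and holomorphic images of discs. A non--constant holomorphic map from a disc to $\C^2$ takes values in $\R^2$ only on a set of measure zero. Therefore the projection of $Z$ meets $\R^2$ in a set of measure zero.

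We choose $(r,s)\in U\cap\R^2$ outside this set with $\chi^2\neq1$, a zero $\tau\in V$ of $\delta(r,s,\cdot)$, and $0\neq\psi\in\KK_\chi$. Then $(\varphi,\psi)$ is a spinor pair without base points. Every point of $D$ is a pole of the pair, since it would otherwise be a base point. As $X_{12}=X_\psi$ does not vanish at the zeros of $\varphi$, Proposition~\ref{P:pair} yields the required torus.
\end{proof}

\begin{Lem}\label{L:wronski}
For fixed $\tau$ there are only finitely many exceptional characters.
\end{Lem}

\begin{proof}
Non--zero functions $h_1,\dots,h_m$ with distinct multipliers are linearly independent. Their Wronskian is therefore a non--zero function with a multiplier, and its orders on $\C/\Lambda$ add up to zero. Its order at a point is $\sum_i(n_i-i+1)$, where $n_1<\dots<n_m$ are the orders that occur in the span of the $h_i$. We fix a zero $y$ of $\varphi$ and take non--zero $\psi_i\in\KK_{\chi_i}$ with distinct $\chi_i\neq1$.

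Suppose that all $\psi_i$ vanish at $y$, and let $h_i=\psi_i$. At a point of $D$ the order $0$ does not occur, so the Wronskian has order at least $-1$ there. It has no other poles, and its order at $y$ is at least $m$. Thus $m\leq N$.

Suppose now that all $h_i=X_{\psi_i}$ vanish at $y$. At a point where $\varphi$ has order $\nu$, the $n_i$ belong to the sequence
\begin{align*}
&0,\ \nu+1,\ \nu+2,\dots&&\text{outside }D,\\
&{-1},\ 0,\ 1,\dots&&\text{on $D$, if }\nu=-1,\\
&0,\ \nu,\ \nu+2,\ \nu+3,\dots&&\text{on $D$, if }\nu\geq1 .
\end{align*}
So the order of the Wronskian is at least $\nu(m-1)$ outside $D$ and at least $\nu(m-1)-1$ on $D$. At $y$ the first term of the sequence does not occur, which raises the bound by at least $m$. The orders $\nu$ add up to zero, and we again obtain $m\leq N$.
\end{proof}

\begin{Lem}\label{L:zero}
There are real numbers $r_0$ and $s_0$ with $|s_0|<\frac12$ such that $\delta(r_0,s_0,\cdot)$ has a zero but does not vanish identically.
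\end{Lem}

\begin{proof}
For real $r$ and $|\Im(s\tau)|<\frac12\Im\tau$, the uniqueness of $\Psi$ implies
\begin{equation}\label{eq:series}
\Psi(z)=\sum_{n\in\Z}e^{2\pi inr}\,\frac{\pi e^{2\pi is(z+n\tau)}}{\sin\pi(z+n\tau)} .
\end{equation}
The points of $D$ have the form $p_l=h_l\tau+c_l(q)$ with $h_l\in\frac1{4k}\Z\cap[0,1)$ and $c_l$ holomorphic at $0$. We call $h_l$ the level of $p_l$. On each level the numbers $c_l(0)$ are distinct modulo $\Z$.

Let $\Im\tau\to\infty$ with $\Re\tau$ bounded. By \eqref{eq:series}, the matrix $A$ converges, locally uniformly in $|\Re s|<\frac12$, to a block diagonal matrix with one block for each level. After conjugation by $\diag(e^{2\pi isc_l(0)})$, a block has the diagonal entries $2\pi is$ and the off--diagonal entries $\pi/\sin\pi(c_j(0)-c_l(0))$. Hence $\delta(r,s,\tau)$ converges to a polynomial $P(s)$ of degree $N$.

\emph{Case $N=4$.} Here $P(s)=\pi^4(1-4s^2)^2$. Let $\tau=\rho=e^{2\pi i/3}$. The Weierstrass function of $\frac12\Lambda$ satisfies $\wp'^2=4\wp^3+c^2$ with $c\neq0$, so $\psi=(\wp'-c)^{1/3}$ is meromorphic on $\C$. It has simple poles on $\frac12\Lambda$ and a multiplier $\chi\colon\frac12\Lambda\to\{1,\rho,\rho^2\}$. The multiplier is non--trivial, because there is no elliptic function of degree one. The symmetry $\psi(\rho z)=\rho^{-1}\psi(z)$ shows that the constant terms at the poles vanish and that $\chi(\frac\rho2)=\chi(\frac12)$. Thus $\psi\in\KK_{\chi|_\Lambda}$, and $\chi(1)=\chi(\frac12)^2$ is a primitive cube root of unity. This gives a zero of $\delta$ with real $r_0$ and $s_0=\pm\frac16$, and $P(s_0)\neq0$.

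\emph{Case $N>4$.} One of the levels consists of a single point, so $P$ has a zero of some order $\nu\geq1$ at $s=0$.

There is a real $r_0$ for which $\delta(r_0,0,\cdot)$ does not vanish identically. Otherwise, for fixed $\tau$, the function $\delta$ would vanish for $s=0$ and all complex $r$. Since it depends only on $\chi$, it would vanish for all $s\in\Z$ and all $r$. But by \eqref{eq:kernel} it is a polynomial of degree $N$ in $s$ when $\alpha$ is fixed.

By \eqref{eq:series}, $\delta(r_0,0,\tau)$ is a convergent power series in $q^{1/4}$, and its constant term is $P(0)=0$. Thus $\delta(r_0,0,\tau)=cq^\mu(1+o(1))$ with $c\neq0$ and $\mu>0$. Choose $0<\varrho<\frac12$ such that $P$ has no zeros in $0<|s|\leq\varrho$. Let $\tau$ run through the segment $iT+[0,k(\nu+1)/\mu]$ with $T$ large. Then $\delta(r_0,\cdot,\tau)$ has $\nu$ zeros $s_1,\dots,s_\nu$ in $|s|<\varrho$. They are different from $0$, can be chosen continuously along the segment, and satisfy
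\[
s_1\cdots s_\nu=c'q^\mu(1+o(1)),\qquad c'\neq0,
\]
uniformly as $T\to\infty$. The argument of this product increases by $(\nu+1)\pi+o(1)$ along the segment. So the argument of one factor increases by more than $\pi$, and this factor takes a real value $s_0$ with $0<|s_0|<\varrho$. Then $\delta(r_0,s_0,\cdot)$ has a zero, and $P(s_0)\neq0$.
\end{proof}

\begin{Lem}\label{L:lower}
A Bryant torus with smooth ends has $N\geq4$.
\end{Lem}

\begin{proof}
Suppose that $N\leq3$ and that there are $k$ ends. By \eqref{eq:degG} we have $\deg G=k$, so $k=2$ or $3$. If $k=2$, the two residues of $\omega$ are opposite, and by Lemma~\ref{L:residue} the two pole orders agree. Hence all ends are horospherical in both cases. As $G$ is ramified at each end and $\deg G<4$, its values at the ends are distinct. Two or three non--zero nilpotent $2\times2$ matrices with distinct kernels are linearly independent, so all residues vanish. By Lemma~\ref{L:residue}, $k=3$ and $G$ is totally ramified at the ends. By the Riemann--Hurwitz formula it is unramified elsewhere. Therefore $G$ is a cyclic covering. We may assume that $M=\C/\Lambda$ and that the deck group is generated by $z\mapsto\rho z$, where $\rho=e^{2\pi i/3}$. The ends are then the points of the hexagonal lattice $\Lambda_0=(1-\rho)^{-1}\Lambda$.

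Let $\wp$ be the Weierstrass function of $\Lambda_0$. At each end the Schwarzian derivative of $G$ is $-4z^{-2}+O(z)$, by the rotational symmetry, so it equals $-4\wp$. Thus $v=(G')^{-1/2}$ and $u=Gv$ solve $y''=2\wp y$. They are $\Lambda$--periodic up to sign and satisfy $u'v-uv'=1$. We can write
\[
\omega=Q\mat{uv&-u^2\\v^2&-uv}dz
\]
with an elliptic function $Q$. It has neither zeros nor poles and is therefore a non--zero constant. If $(f_1,f_2)^t$ is a column of $F$ and $y=vf_1-uf_2$, then $(f_1',f_2')=Qy\,(u,v)$, and consequently
\begin{equation}\label{eq:lame}
y''=(2\wp-Q)y .
\end{equation}
Since $F$ has unitary monodromy, all solutions of \eqref{eq:lame} are bounded on the $\Lambda$--orbits in $\C\setminus\Lambda_0$. The same is true for the equation with $Q=0$.

Write $-Q=\wp(\alpha)$. Let $\lambda_1,\lambda_2$ be a basis of $\Lambda_0$ and $\eta_1,\eta_2$ the corresponding quasi--periods of $\zeta$. Hermite's solution of \eqref{eq:lame} has the multipliers $\exp(\eta_j\alpha-\lambda_j\zeta(\alpha))$. By Legendre's relation they have modulus one if and only if
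\[
\zeta(\alpha)=t_1\eta_1+t_2\eta_2,\qquad\text{where }\alpha=t_1\lambda_1+t_2\lambda_2,\quad t_1,t_2\in\R .
\]
This is the equation for the critical points of the Green function of $\C/\Lambda_0$, and Lin and Wang \cite{LW} prove that it has at most five solutions. The three half periods are solutions. By the case $Q=0$, so are the two zeros of $\wp$, which are not half periods. Since $Q\neq0$, the point $\alpha$ is a half period. Then $y=\sqrt{\wp-\wp(\alpha)}$ and $y\int y^{-2}dz$ solve \eqref{eq:lame}. The second solution is unbounded on the orbits, because $\int y^{-2}dz$ would otherwise be an elliptic function of degree one. This is a contradiction.
\end{proof}

\begin{Rem}
There is an algebraic example of energy $20\pi$. On the torus $y^3=x(x-1)$, let $p^2-p+4=0$ and
\[
\varphi=\frac{x-(p+2)/5}{y^2(x-p)}\sqrt{dx},\qquad
\psi=\frac{x+p/2}{x^{2/3}(x-p)}\sqrt{dx}.
\]
Differentiation shows that this is a spinor pair with
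\begin{gather*}
X_{11}=\frac{-3}{5y(x-p)},\qquad X_{22}=\frac{-3(x-p/4)}{x^{1/3}(x-p)},\\
X_{12}=\frac3{20}\Big(\frac{x-1}x\Big)^{1/3}\,\frac{(3p-4)x+2p+4}{x-p}.
\end{gather*}
Its five poles lie over $x=0,1,p$. The zeros of $\varphi$ lie over $x=(p+2)/5$ and $x=\infty$, and neither $\psi$ nor $X_{12}$ vanishes there. So Proposition~\ref{P:pair} applies.
\end{Rem}

\section{Smooth Ends on Arbitrary Riemann Surfaces}

In this section we deform branched null curves on a fixed Riemann surface into immersed ones and then increase their degree.

\begin{The}\label{T:all}
Let $M$ be a compact Riemann surface of genus $g\geq1$ and let $N\geq80g$. Then there is a holomorphic null immersion $M\to\Qthree$ of degree $N$, and $M$ carries a compact Bryant surface of Willmore energy $4\pi N$ whose $N$ ends are smooth and horospherical.
\end{The}

We use spinor pairs $\sigma$ with trivial $L$ whose Wronskian $W=\varphi\psi'-\psi\varphi'$ does not vanish identically. We regard $\sigma$ as a column vector, denote its Laurent coefficients at a point by $\sigma_j\in\C^2$, and write $\ip\cdot\cdot$ for the standard bilinear form on $\C^2$.

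For $N\geq g$, let $\VV_N$ be the set of tuples $(p_1,\dots,p_N,\sigma)$ with distinct $p_k\in M$ and $\sigma\in H^0(S(D))^2$, where $D=\sum p_k$. Since $H^1(S(D))=0$, this is a vector bundle over the configuration space. Near a given spinor pair we fix coordinates at the poles and a canonical system of $2g$ loops $c$ that avoid the poles and base points. The nearby spinor pairs are the zeros of the holomorphic map
\[
E=\Big(\big(\sigma_0(p_k)\big)_k,\ \Big(\oint_c\sigma\sigma^t\Big)_c\Big),
\]
where the periods are symmetric matrices. Its components satisfy the residue relation
\begin{equation}\label{eq:relation}
\sum_k\big(\sigma_{-1}\sigma_0^t+\sigma_0\sigma_{-1}^t\big)(p_k)=0 .
\end{equation}
The residues $\sigma_{-1}(p_k)$ of a spinor pair span $\C^2$. Otherwise a non--trivial linear combination of $\varphi$ and $\psi$ would be holomorphic with exact square, hence zero, and $W$ would vanish. So \eqref{eq:relation} makes $E$ a section of a subbundle of corank $3$. We call the pair \emph{regular} if the cokernel of $dE$ has dimension $3$, i.e., if $E$ is transversal to the zero section of this subbundle. This is an open condition on the set of spinor pairs.

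\begin{proof}[Proof of Theorem~\ref{T:all}]
Lemma~\ref{L:start} below provides a spinor pair with $N_0$ poles, $g\leq N_0\leq80g$, whose base points $x$ have orders $\ell_x$ with
\begin{equation}\label{eq:many}
\sum_x(\ell_x-3)>8g-8 .
\end{equation}
By Lemma~\ref{L:remove} there are regular pairs without base points that have $N_0$ and $N_0+1$ poles. By Lemma~\ref{L:add} such pairs exist for all $N\geq N_0$. Proposition~\ref{P:pair} turns them into null immersions of degree $N$. By Kleiman's transversality theorem \cite{Kl}, a general $\SO(5,\C)$--translate of such an immersion meets $\{e=0\}$ transversally. It represents the required surface.
\end{proof}

\begin{Lem}\label{L:start}
For some spin bundle on $M$ there is a spinor pair that satisfies \eqref{eq:many} and has $N_0$ poles, where $g\leq N_0\leq80g$.
\end{Lem}

\begin{proof}
We start with a function all of whose multiplicities are odd, obtained by a count of quadrics as in \cite{Pi98}. Let $S_0$ be a spin bundle and $p\in M$. The periods of $h^2$ are $2g$ quadratic forms on the space $H^0(S_0((2g+1)p))$ of dimension $2g+1$, so they have a common zero $h\neq0$. Then $h^2=df$, where $f$ has a single pole, of order $d\leq4g+1$. The other ramification points of $f$ are the zeros of $h$, of which there are at most $g-1+\frac{d+1}2$.

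For $a\geq1$, formula \eqref{eq:Phi} applied to $(z^a,z^{a+1})\sqrt{dz}$ gives a rational null curve $\Phi_a$ whose coordinates are non--zero multiples of $1$, $z^{2a+1}$, $z^{2a+2}$, $z^{2a+3}$, and $z^{4a+4}$. It has multiplicity $2a+1$ at $0$ and $\infty$ and is immersed elsewhere. So $\Phi=\Phi_a\circ f$ is a linearly full null curve of degree $N_0=(4a+4)d$ with odd multiplicities $2\ell_x+1$. It has at most $g+\frac{3d+1}2$ branch points, and $\sum\ell_x=2ad+d+g-1$ by the Riemann--Hurwitz formula. Summing over the branch points we obtain
\[
\sum_x(\ell_x-3)\geq2ad-\tfrac72d-2g-\tfrac52 .
\]
Let $a$ be the least integer with $(4a-7)d\geq20g-10$. Then \eqref{eq:many} holds and $N_0\geq g$. If $a\leq3$, then $N_0\leq16(4g+1)\leq80g$. If $a\geq4$, then $N_0\leq4(4a-11)d<80g$ by the minimality of $a$.

After a general transformation in $\SO(5,\C)$, the third coordinate of $\Phi$ has only simple zeros \cite{Kl}. We write $\Phi$ in the form \eqref{eq:Phi}. Then $X$ has $N_0$ simple poles, and $dX$ has rank one and zeros of the orders $2\ell_x$. If $\mathcal L\subset\C^2$ is the image bundle of $dX$, then $dX$ is a section of $K\otimes\mathcal L^2$ whose divisor has the form $2R$. So $S=\mathcal L^{-1}(R)$ is a spin bundle, and the canonical meromorphic section $\sigma$ of $S\otimes\mathcal L$ satisfies $\sigma\sigma^t=dX$. Its Wronskian is non--zero, because $\Phi$ is linearly full.
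\end{proof}

\begin{Lem}\label{L:unobstructed}
At a spinor pair that satisfies \eqref{eq:many}, the differential of the map $(E,(\sigma(x))_x)$ has a cokernel of dimension $3$. Here $x$ runs through the base points of the given pair.
\end{Lem}

\begin{proof}
A linear form that annihilates the image is given by vectors $\alpha_k,\beta_x\in\C^2$ and symmetric matrices $Y_c$ such that
\begin{equation}\label{eq:functional}
\sum_k\ip{\alpha_k}{(\sigma_0(p_k))^{\textstyle\cdot}}+\sum_x\ip{\beta_x}{\dot\sigma(x)}
+\frac1{2\pi i}\sum_c\oint_c\ip{Y_c\sigma}{\dot\sigma}=0
\end{equation}
for all tangent vectors $(\dot p_k,\dot\sigma)$ of $\VV_N$. We have to show that it comes from \eqref{eq:relation}.

We look for a pair $t$ of meromorphic sections of $S$ on the complement of the loops that jumps by $Y_c\sigma$ across $c$, has the expansions
\[
t=\frac{\alpha_k}z+O(z)\ \text{ at }p_k,\qquad t=\frac{\beta_x}z+O(1)\ \text{ at }x,
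\]
and is holomorphic elsewhere. The sign of the jumps is chosen so that the residue theorem on the cut surface reads
\begin{equation}\label{eq:cut}
\sum\Res\ip t{\dot\sigma}+\frac1{2\pi i}\sum_c\oint_c\ip{Y_c\sigma}{\dot\sigma}=0 .
\end{equation}
Local solutions of this problem exist and differ by sections of $S(-D)^2$. By Serre duality, the obstruction in $H^1(S(-D))^2$ is the linear form on $H^0(S(D))^2$ given by the left hand side of \eqref{eq:cut}. It vanishes by \eqref{eq:functional} with $\dot p_k=0$. Hence $t$ exists.

For an arbitrary tangent vector, $\dot\sigma+\dot p_k\sigma'$ has at most a simple pole at $p_k$, and its constant term is the variation of $\sigma_0(p_k)$. Subtracting \eqref{eq:cut} from \eqref{eq:functional} we find $\sum_k\dot p_k\Res_{p_k}\ip t{\sigma'}=0$. Therefore
\begin{equation}\label{eq:moving}
\ip{t_{-1}}{\sigma_1}=\ip{t_1}{\sigma_{-1}}\qquad\text{at every }p_k .
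\end{equation}

Since the $Y_c$ are symmetric, the expressions
\begin{align*}
\mathcal B&=\ip t{\sigma'}-\ip{t'}\sigma=\sum_{i,j}(j-i)\ip{t_i}{\sigma_j}z^{i+j-1},\\
\mathcal C&=\ip{t''}{\sigma'}-\ip{t'}{\sigma''}=\sum_{i,j}ij(i-j)\ip{t_i}{\sigma_j}z^{i+j-3}
\end{align*}
have no jumps. The first is a meromorphic quadratic differential on $M$. It is holomorphic at $p_k$, by $t_0=\sigma_0=0$ and \eqref{eq:moving}, and has order at least $\ell_x-2$ at $x$. By \eqref{eq:many} these orders add up to more than $4g-4$. Thus $\mathcal B=0$.

For $u=(\sigma,t)$ and the standard symplectic form $\Omega$ on $\C^4$, this says that $\Omega(u,u')=0$, and so $\Omega(u,u'')=0$. It follows that $\mathcal C=\pm\Omega(u',u'')$ transforms as a quartic differential. At $p_k$ its polar part involves only the differences $\ip{t_{-1}}{\sigma_j}-\ip{t_j}{\sigma_{-1}}$ for $j=1,2,3$. These are non--zero multiples of Laurent coefficients of $\mathcal B$, so they vanish. At $x$ the lowest coefficient of $\mathcal B$ gives $\ip{t_{-1}}{\sigma_{\ell_x}}=0$, so $\mathcal C$ has order at least $\ell_x-3$. Now \eqref{eq:many} implies $\mathcal C=0$.

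Away from the poles and the zeros of $W$, define a matrix $Y$ by $t=Y\sigma$ and $t'=Y\sigma'$. It is symmetric because $\mathcal B=0$. Differentiation gives $Y'\sigma=0$ and $\ip{Y'\sigma'}{\sigma'}=\mathcal C=0$. Hence $Y$ is constant on the connected complement of the loops. So $t=Y\sigma$ has no jumps, and we conclude $Y_c=0$, $\beta_x=0$, and $\alpha_k=Y\sigma_{-1}(p_k)$. These are the relations \eqref{eq:relation}.
\end{proof}

\begin{Lem}\label{L:remove}
If a spinor pair with $N\geq g$ poles satisfies \eqref{eq:many}, then there are regular spinor pairs without base points that have $N$ and $N+1$ poles.
\end{Lem}

\begin{proof}
At a base point $x$ write $\sigma=z^{\ell}\hat\sigma$ with $\hat\sigma(0)\neq0$. By Lemma~\ref{L:unobstructed} the pair is regular, and there is a holomorphic curve $\sigma^\epsilon$ of spinor pairs through $\sigma$ with arbitrarily prescribed derivatives of the values $\sigma^\epsilon(x)$. We choose it so that, near every $x$,
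\[
\sigma^\epsilon=z^\ell\hat\sigma(z)+\epsilon\,v(z,\epsilon)
\]
with $\hat\sigma(0)$ and $v(0,0)$ linearly independent. For small $\epsilon\neq0$ this has no zeros in a fixed neighborhood of $x$. By continuity there are no base points elsewhere, and the $N$ poles persist.

To gain a pole, fix a base point $x_0$ and regard $\sigma$ as a point of $\VV_{N+1}$ with $p_{N+1}=x_0$. Within the hypersurface $p_{N+1}=x_0$, the manifold $\VV_N$ is cut out transversally by the residue at $x_0$. On $\VV_N$ the new component of $E$ is $\sigma(x_0)$. So, by Lemma~\ref{L:unobstructed}, $E$ is again transversal to the zero section of the subbundle \eqref{eq:relation}, and on its zero set we can prescribe the derivatives of the residue at $x_0$ and of the values at the other base points. Near $x_0$ we get $z\sigma^\epsilon=z^{\ell+1}\hat\sigma+\epsilon v$, and we conclude as before.
\end{proof}

\begin{Lem}\label{L:add}
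If there is a regular spinor pair with $N\geq g$ poles and no base points, then there is one with $N+2$ poles and no base points.
\end{Lem}

\begin{proof}
Take a coordinate $z$ centered at a point that is not a pole, does not lie on a loop, and at which $W\neq0$. We allow additional poles on the divisor $z^2=\epsilon^2$ and write the pairs locally as $h(z)/(z^2-\epsilon^2)$ with $h=\sum_{j\geq0}h_jz^j$. For $\epsilon\neq0$ the constant terms at $\pm\epsilon$ vanish if and only if $2zh'-h$ vanishes at $\pm\epsilon$, i.e., if and only if
\begin{equation}\label{eq:two}
\sum_{j\text{ even}}(2j-1)h_j\epsilon^j=0,\qquad\sum_{j\text{ odd}}(2j-1)h_j\epsilon^{j-1}=0 .
\end{equation}
For $\epsilon=0$ these equations become $h_0=h_1=0$. They then say that there is no additional pole, and they are independent because $H^1(S(D))=0$. So \eqref{eq:two} defines a holomorphic family of manifolds $\VV_N^\epsilon$ with $\VV_N^0=\VV_N$. The map $E$, formed with the $N$ old poles and the loops, extends to this family. It still satisfies \eqref{eq:relation}, since $\sigma\sigma^t$ has no residues at $\pm\epsilon$. By the implicit function theorem, $\sigma$ extends to a holomorphic family $\sigma^\epsilon\in\VV^\epsilon_N$ of transversal zeros of $E$. For $\epsilon\neq0$ the equations \eqref{eq:two} are equivalent to the vanishing of the new components of $E$ on $\VV_{N+2}$ and are independent. Hence $dE$ has a cokernel of dimension $3$ on $\VV_{N+2}$, too.

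It remains to see that $\pm\epsilon$ are poles and that no base points appear near them. By \eqref{eq:two},
\[
h=(z^2+3\epsilon^2)h_2+z(z^2-5\epsilon^2)h_3+O\big((|z|+|\epsilon|)^4\big).
\]
As $\epsilon\to0$, the vectors $h_2$ and $h_3$ converge to the linearly independent vectors $\sigma(0)$ and $\sigma'(0)$. The two homogeneous polynomials have no common zero except $(0,0)$. So $|h|\geq\mathrm{const}\cdot(|z|+|\epsilon|)^3>0$ for small $z$ and small $\epsilon\neq0$.
\end{proof}

The matrix $X$ of a spinor pair without base points is a null immersion into $\C^3$ with simple poles. Its real part is a complete minimal surface with embedded planar ends, whose compactification is a Willmore surface \cite{Br84}. This proves the following.

\begin{Cor}
For $N\geq80g$, every compact Riemann surface of genus $g\geq1$ is the compactification of a complete minimal surface in $\R^3$ with $N$ embedded planar ends. In particular, it admits a conformal Willmore immersion into $S^3$ of energy $4\pi N$.
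\end{Cor}

\section{Surfaces with Two Smooth Ends}

If a compact Bryant surface has exactly two smooth ends, then by Lemma~\ref{L:residue} and the residue theorem they have the same pole order $n$. Its energy is therefore $8\pi n$. In this section we construct such surfaces.

\begin{The}\label{T:two}
Let $n\geq2$ and suppose that $g+1$ divides neither $2n-1$ nor $2n-2$. Then there is a compact Bryant surface of genus $g$ with two smooth ends and Willmore energy $8\pi n$. In particular, this holds for all $g\geq2n-1$.
\end{The}

The hypothesis implies $m=g+1\geq3$. We set
\[
\varepsilon=\frac1m,\qquad\beta=1-\varepsilon,\qquad\kappa=\frac{n(n-1)}m,\qquad\vartheta=\frac{2n-1}m,
\]
so that neither $\vartheta$ nor $\vartheta-\varepsilon$ is an integer. For $0<a<1$ we consider the Weierstrass data of Fujimori and Rossman \cite{FR}:
\[
M_a\colon\ G^m=z\Big(\frac{z-a}{1-az}\Big)^{m-1},\qquad
\omega=-\kappa\mat{1&-G\\G^{-1}&-1}\frac{dz}z .
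\]
The covering $z\colon M_a\to\CP^1$ is totally ramified over $0$, $a$, $1/a$, $\infty$ and unramified elsewhere, so $M_a$ has genus $g$. The form $\omega$ has double poles over $0$ and $\infty$. At all other points it is holomorphic and non--zero.

Let $J=\diag(1,-1)$ and $\Pi=\tmat{0&1\\1&0}$. The substitution $F=G^{J/2}Y$ transforms $dF=\omega F$ into the real Fuchsian system
\begin{equation}\label{eq:fuchs}
zY'=\mathcal A(z)Y,\qquad\mathcal A=-\kappa\mat{1&-1\\1&-1}-\frac{zG'}{2G}J,
\end{equation}
on the sphere. It has the symmetry $\Pi\mathcal A(z)\Pi=-\mathcal A(1/z)$. Its residue at $a$ is $-\frac\beta2J$, and its residue at $0$ is
\[
\mathcal A(0)=\mat{-\kappa-\varepsilon/2&\kappa\\-\kappa&\kappa+\varepsilon/2},
\]
which has the eigenvalues $\pm\vartheta/2$. Neither singularity is resonant.

Let $F_a$ be the solution on $(0,1]$ of the real system with locally integrable coefficients
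\begin{equation}\label{eq:real}
F_a'=-\frac\kappa z\mat{1&-|G|\\|G|^{-1}&-1}F_a,\qquad F_a(a)=\Id .
\end{equation}
Then $Y_a=|G|^{-J/2}F_a$ solves \eqref{eq:fuchs} on both sides of $a$. It is the Frobenius solution $H(z)|z-a|^{-\beta J/2}$, with $H$ holomorphic at $a$ and $H(a)$ a suitable diagonal matrix, because the product of the latter with $|G|^{J/2}$ tends to $\Id$ from both sides. Near $0$ we have $Y_a=H_0(z)z^{\vartheta R/2}$, where $H_0$ is real, holomorphic, and invertible, and $R$ is a real matrix conjugate to $J$. We write
\[
R=\mat{r_0&r_+\\r_-&-r_0},\qquad B=F_a(1)^{-1}\Pi F_a(1)=\mat{b_0&b_+\\b_-&-b_0}.
\]
These matrices depend continuously on $a$ and satisfy $R^2=B^2=\Id$.

Let $Y$ be the solution of \eqref{eq:fuchs} on $\C\setminus((-\infty,a]\cup[1/a,\infty))$ that equals $Y_a$ on $(a,1]$. The symmetry of the system gives
\begin{equation}\label{eq:sym}
\Pi Y(1/z)=Y(z)B .
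\end{equation}
The boundary value of $Y$ on $(0,a)$ from above is $Y_ae^{-\pi i\beta J/2}$. Hence the monodromy group of $Y$ is generated by
\begin{equation}\label{eq:monodromy}
e^{-\pi i\beta J},\qquad Be^{-\pi i\beta J}B,\qquad e^{\pi i\beta J/2}e^{\pi i\vartheta R}e^{-\pi i\beta J/2},
\end{equation}
which belong to loops around $a$, $1/a$, and $0$.

\begin{proof}[Proof of Theorem~\ref{T:two}]
By Lemma~\ref{L:period} below there is an $a$ with $b_\pm>0$ and $r_+b_-=r_-b_+$. Let $P=\diag(\lambda,\lambda^{-1})$ with $\lambda=(b_+/b_-)^{1/4}$. Then $P^{-1}BP$ and $P^{-1}RP$ are real symmetric involutions. By \eqref{eq:monodromy}, $YP$ has $\SU(2)$--monodromy. Since $G^{J/2}$ is defined on $M_a$ up to sign, the null immersion $F=G^{J/2}YP$ has $\SU(2)$--monodromy as well.

In the coordinate $u=z^{1/m}$ at the point over $0$, the map $F$ is the product of $u^{J/2}$, a holomorphic matrix, $u^{(2n-1)R/2}$, and a constant matrix. So it is single valued and meromorphic there. It has a pole because $\omega$ has one, and the end is smooth because the pole of $\omega$ is double. The residue of $\omega$ has the eigenvalues $\pm\kappa m=\pm n(n-1)$, so by Lemma~\ref{L:residue} the pole of $F$ has order $n$. By \eqref{eq:sym} the same holds over $\infty$.
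\end{proof}

The solution of the period problem combines an identity between $R$ and $B$ with sign information on the real axis.

\begin{Lem}\label{L:trace}
With $C=\cos\pi\varepsilon$ and $T=\cot\pi\vartheta\,\sin\pi\varepsilon$ we have $|T|\leq C$, $C>0$, and
\begin{equation}\label{eq:trace}
r_+b_-+r_-b_+=2b_0(Cr_0+T).
\end{equation}
\end{Lem}

\begin{proof}
The inequalities hold because $\varepsilon\leq\frac13$ and the distance of $\vartheta$ from $\Z$ is at least $\varepsilon$. On the negative real axis, the boundary values of $Y$ from above and from below are $\tilde YU$ and $\tilde Y\bar U$, where $\tilde Y$ is a real solution and $U=e^{\pi i\vartheta R/2}e^{-\pi i\beta J/2}$. Letting $z\to-1$ from above in \eqref{eq:sym} gives $\Pi\tilde Y(-1)\bar U=\tilde Y(-1)UB$. Thus $UB\bar U^{-1}$ is conjugate to $\Pi$, and
\begin{align*}
0&=\tr\big(Be^{-\pi i\beta J/2}(\cos\pi\vartheta+iR\sin\pi\vartheta)e^{-\pi i\beta J/2}\big)\\
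&=-2ib_0\cos\pi\vartheta\sin\pi\beta+i\sin\pi\vartheta\,(2b_0r_0\cos\pi\beta+r_+b_-+r_-b_+).
\end{align*}
Inserting $\beta=1-\varepsilon$ yields \eqref{eq:trace}.
\end{proof}

\begin{Lem}\label{L:signs}
As $a\to1$ we have $B\to\Pi$ and $R\to\frac2\vartheta\mathcal A(0)$. Moreover, $b_+>0$ for all $a$, and there is an $a_0\in(0,1)$ such that $b_->0$ on $(a_0,1)$, while $b_-=0$ and $b_0=-1$ at $a_0$.
\end{Lem}

\begin{proof}
On $(0,1]$ we have
\[
1\leq\frac{z^\varepsilon}{|G|}=\Big(\frac{1-az}{|z-a|}\Big)^\beta\leq1+\Big(\frac{1-a^2}{|z-a|}\Big)^\beta .
\]
So $|G|^{\pm1}\to z^{\pm\varepsilon}$ in $L^1(\frac12,1)$ as $a\to1$, and $F_a$ converges uniformly on $[\frac12,1]$ to $z^{\varepsilon J/2}z^{\mathcal A(0)}$. In particular $B\to\Pi$. Furthermore $\mathcal A\to\mathcal A(0)$ uniformly on $|z|=\frac12$. Hence the monodromy $\cos\pi\vartheta+iR\sin\pi\vartheta$ of $Y_a$ along this circle converges to that of $z^{\mathcal A(0)}$. This gives the limit of $R$.

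With $F_a(1)=(f_{ij})$ we have
\[
b_+=f_{22}^2-f_{12}^2,\qquad b_-=f_{11}^2-f_{21}^2,\qquad b_0=f_{21}f_{22}-f_{11}f_{12}.
\]
On $[a,1]$ the function $|G|$ increases strictly from $0$ to $1$. For a column $(y_1,y_2)^t$ of $F_a$ and $v=y_1-|G|y_2$, the system \eqref{eq:real} reads
\[
y_1'=-\frac\kappa zv,\qquad(-y_2)'=\frac\kappa{z|G|}v,\qquad v'=|G|'\,(-y_2).
\]
So $(v,-y_2)$ solves a linear system with non--negative coefficients. For the second column it starts at $(0,-1)$. Therefore $v<0$, $y_2\geq1$, and $y_1\geq0$ on $(a,1]$, which shows $f_{22}>f_{12}\geq0$ and $b_+>0$. For the first column it starts at $(1,0)$. Therefore $v\geq1$, and so $f_{11}-f_{21}\geq1$, $f_{11}\leq1$, and $f_{21}\leq\kappa\log a$. Thus $b_-$ has the sign of $f_{11}+f_{21}$, which is negative for small $a$ and positive for $a$ near $1$. Let $a_0$ be its largest zero. There $f_{21}=-f_{11}$, so $b_0=-\det F_a(1)=-1$.
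\end{proof}

\begin{Lem}\label{L:period}
The function $r_+b_--r_-b_+$ has a zero in $(a_0,1)$.
\end{Lem}

\begin{proof}
Write $\xi=r_+b_-$ and $\eta=r_-b_+$, and suppose that $\xi-\eta$ has no zero in $(a_0,1)$. Its limit at $1$ is $4\kappa/\vartheta$, so it is positive on this interval.

If $Cr_0+T$ vanished at a point of $(a_0,1)$, then $|r_0|\leq1$ and $\xi+\eta=0$ by Lemma~\ref{L:trace}. Since $\xi\eta=(1-r_0^2)b_+b_-\geq0$, we would get $\xi=\eta=0$, contrary to the assumption. As $a\to1$, the entry $r_0$ tends to $-(2n^2-2n+1)/(2n-1)<-1$. Hence $Cr_0+T<0$ on $(a_0,1)$.

At $a_0$ we have $\xi=0$ and $b_0=-1$, so \eqref{eq:trace} gives $\eta\geq0$. On the other hand $\xi-\eta\geq0$ by continuity. Thus $\eta=0$, which means $r_-=0$. So at $a_0$ both $R$ and $B$ are upper triangular, and $r_0=\pm1$.

We show that this is impossible. Let $a=a_0$ and let $y$ be the first column of $Y$. It has the pure exponent $r_0\vartheta/2$ at $0$ and $-\beta/2$ at $a$. By \eqref{eq:sym} it satisfies $\Pi y(1/z)=-y(z)$, so it has the same exponents at $\infty$ and $1/a$. Therefore
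\[
y=z^{r_0\vartheta/2}\big((z-a)(1-az)\big)^{-\beta/2}p(z)
\]
with a polynomial vector $p$ of degree $\beta-r_0\vartheta$. The vectors $p(a)$ and $p(1/a)$ are non--zero multiples of $(1,0)^t$ and $(0,1)^t$, so the degree is a positive integer. For $r_0=1$ this contradicts $\beta-\vartheta<1$. For $r_0=-1$ it contradicts $\vartheta-\varepsilon\notin\Z$.
\end{proof}

\begin{Rem}
The integrality of $n$ is needed only for the smoothness of the ends. Lemmas~\ref{L:trace}--\ref{L:period} hold for every real $n>1$ for which the distance of $\vartheta$ from $\Z$ exceeds $\varepsilon$. So surfaces of the kind found numerically in \cite{FR} for $g\leq20$ exist in every genus $g\geq2$.
\end{Rem}

\appendix
\section{}

The two smallest energies can be treated in every genus by combining known results.

\begin{Pro}
No compact Bryant surface with smooth ends has Willmore energy $8\pi$, and only the horosphere has energy $4\pi$.
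\end{Pro}

\begin{proof}
A compact surface of energy $4\pi$ is a round sphere. Suppose that the energy is $8\pi$, so that there are at most two ends. Inversion at a point of multiplicity $\mu$ of the compactified surface lowers $\int H^2dA$ by $4\pi\mu$, cf.\ \cite{LY}. A multiple point would therefore produce a connected complete minimal surface with exactly two ends, both embedded and planar. But by Schoen's theorem \cite{Sc}, a connected complete minimal surface of finite total curvature with two embedded ends is a catenoid. Hence the surface is embedded. By Levitt and Rosenberg \cite{LR}, a complete properly embedded Bryant surface whose asymptotic boundary has at most two points is a surface of revolution. Its compactification is then a sphere, and spheres of energy $8\pi$ do not exist \cite[Theorem~7]{BP}.
\end{proof}

\end{document}
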